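\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\comp}{\mathbin{;}}
\newcommand{\conv}{\smile}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\dep}{\operatorname{dep}}

\begin{document}

\title[Undecidability of realisability by association schemes]{Undecidability of realisability of hypergroups by association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{hypergroup} of an association scheme records which of its intersection numbers are nonzero. We show that the problem of characterising the hypergroups that arise in this way has no effective solution: it is undecidable whether a finite hypergroup is realised by a finite association scheme. This holds even for primitive symmetric hypergroups that are supplied with a representation by binary relations on a finite set, so that only the constancy of the intersection numbers is in question. The same is true of realisability by Schur rings over elementary abelian $2$-groups, or over the groups $\Z_p^8$. Consequently the order of the smallest realising scheme has no computable bound. We also prove undecidability when infinite schemes are allowed.
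\end{abstract}

\maketitle

\section{Introduction}
An \emph{association scheme} on a set $X$ is a partition of $X\times X$ into binary relations, which includes the identity, is closed under converse, and has the following property. For any three of the relations $r,s,t$, the number $p_{rs}^t$ of points $z$ with $(x,z)\in r$ and $(z,y)\in s$ is the same for all $(x,y)\in t$. Our schemes have finitely many relations, and are called \emph{finite} if $X$ is finite. If we remember only which intersection numbers vanish, we are left with a set-valued product
\[
rs=\{t\mid p_{rs}^t\neq 0\}.
\]
This product satisfies the axioms of a \emph{hypergroup} (see Section~\ref{sec:tables}), and the scheme is said to \emph{realise} that hypergroup.

Much of the structure theory of schemes can be developed from the hypergroup alone~\cite{zie}. This raises the \emph{realisation problem}: which hypergroups come from schemes, and which come from finite schemes? The problem has been approached one family at a time, as in the following examples.
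\begin{itemize}
\item The double cosets of a subgroup of a finite group form a hypergroup, which is realised by the orbitals of the action on cosets.
\item Lyndon's construction~\cite{lyn} gives, for each $n\geq 3$, a hypergroup that is realisable exactly when there is a projective plane of order $n$.
\item Jun~\cite{jun} studies realisable and finitely realisable hypergroups, and realises several natural families.
\item The recent paper~\cite{metathin} gives a family of metathin hypergroups that cannot be realised.
\end{itemize}

There are two possible obstacles to realising a hypergroup. First, there may be no partition of any $X\times X$ whose relations compose in the prescribed way. Such a partition is a \emph{colouring} (a colour scheme in the terminology of Comer~\cite{com}), and amounts to a representation of the associated relation algebra. Second, colourings may exist, but none of them have constant intersection numbers. The second obstacle is the one peculiar to association schemes, and our main result is that it is undecidable by itself.

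\subsection{Results}
A hypergroup is \emph{symmetric} if each element is its own converse, in which case it is commutative. It is \emph{primitive} if it has no proper nontrivial subhypergroup. Primitive schemes play the role that simple groups play among groups, and the classification of the commutative ones is a long-standing aim of the subject~\cite{banito}.

\begin{restatable}{thm}{thmfinite}\label{thm:finite}
There is no algorithm that decides whether a finite hypergroup is realised by a finite association scheme. This remains true for hypergroups that are primitive, symmetric, realised by a countably infinite scheme, and given together with a colouring of a finite set.
\end{restatable}

Since the schemes of any given order can be listed, we obtain the following.

\begin{cor}
There is no computable function $f$ such that every finitely realisable primitive symmetric hypergroup with $k$ elements is realised on at most $f(k)$ points.
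\end{cor}

In particular, no effectively checkable collection of feasibility conditions can characterise the hypergroups of finite schemes.

The schemes needed for the proof are of a very special kind. A \emph{translation scheme} is a scheme on an abelian group in which the relation containing $(x,y)$ depends only on $y-x$. For a finite group this is the same thing as a Schur ring.

\begin{restatable}{thm}{thmclass}\label{thm:class}
Let $\mathcal K$ be a class of finite association schemes which, for infinitely many prime powers $q$, contains all primitive symmetric translation schemes on the additive group of $\F_q^8$. Then it is undecidable whether a finite primitive symmetric hypergroup is realised by a member of $\mathcal K$.
\end{restatable}

This covers Schur rings over all finite groups, over the elementary abelian $p$-groups for any fixed prime $p$, and over the groups $\Z_p^8$ as $p$ varies. By contrast, Schur rings over cyclic groups have been classified~\cite{leuman}.

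Finally we allow infinite schemes, whose intersection numbers are cardinals.

\begin{restatable}{thm}{thminfinite}\label{thm:infinite}
It is undecidable whether a finite primitive symmetric hypergroup is realised by an association scheme on some set, finite or infinite.
\end{restatable}

\section{Related work}
Our starting point is the partial group embedding method, as used by Hirsch, Jackson and \v{S}emrl~\cite{HJS} following Hirsch and Jackson~\cite{hirjac}. It goes back to Evans~\cite{eva} and to Albert's homotopies~\cite{alb}. A finite fragment of a group table is written with three sorts, in the form $a_{01}\comp b_{12}=c_{02}$. Abstract identities force these elements to be represented by bijections, and the bijections then generate a group, which is finite if the base set is finite.

The method does not apply directly to a hypergroup, because converse is present: the permutations that are unions of relations form a group that can be computed from the hypergroup. We therefore use bijections that appear only after base points have been chosen. They are encoded by triangles of linear relations, as in the Dowling geometries of K\"uhne and Yashfe~\cite{kuhyas}. The device of requiring a word to act as $-1$ is familiar from the work of Slofstra~\cite{slof}.

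Hirsch and Hodkinson~\cite{hirhod} proved that representability of finite relation algebras is undecidable. We use their theorem for Theorem~\ref{thm:infinite} only. Grohe~\cite{gro} showed that the least finite model of a complete three-variable theory is not recursively bounded in the number of types. Neither result involves intersection numbers. In Theorem~\ref{thm:finite} every instance is representable on a finite set, so questions of representability are trivial for these instances. In the other direction, Atkins~\cite{atk} has recently used distance-regular graphs to find finite representations of relation algebras.

Our passage to primitive schemes uses the fact that the directions of an affine plane can be merged arbitrarily, which underlies the theory of amorphic schemes~\cite{vdm}. Primitivity is obtained by symmetrising a power, as for the Hamming schemes and in Eberhard~\cite{ebe}.

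\section{Tables and colourings}\label{sec:tables}
We need a version of hypergroups with several identity elements. A \emph{table} is a finite nonempty set $T$ of \emph{colours}, with a subset $T_0$, an involution ${}^\conv$ and an associative set-valued product, such that
\[
T_0r=rT_0=\{r\},\qquad t\in rs\iff s\in r^\conv t\iff r\in ts^\conv,\qquad eTf\neq\emptyset
\]
for all $r,s,t\in T$ and $e,f\in T_0$. Tables are the atom structures of finite simple relation algebras, and we use their elementary properties freely~\cite{mad}. In particular, each colour $r$ has a unique \emph{source} $e\in T_0$ with $r\in er$ and a unique \emph{target} $f\in T_0$ with $r\in rf$, and $e\in rr^\conv$. A finite \emph{hypergroup} is a table with $|T_0|=1$.

\begin{defn}
A \emph{colouring} of a set $X$ with table $T$ is a surjection $c\colon X\times X\to T$ such that
\begin{itemize}
\item $c(x,y)\in T_0$ if and only if $x=y$,
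\item $c(y,x)=c(x,y)^\conv$,
\item $c(x,y)\in rs$ if and only if there is $z$ with $c(x,z)=r$ and $c(z,y)=s$.
\end{itemize}
Such a $z$ is an \emph{$(r,s)$-witness} for $(x,y)$. The colouring is \emph{regular} if the number of these witnesses depends only on $r$, $s$ and $c(x,y)$. Its \emph{fibres} are the sets $\{x\mid c(x,x)=e\}$ for $e\in T_0$.
\end{defn}

Finite regular colourings are the coherent configurations. When $T$ is a hypergroup, its regular colourings are the schemes that realise it.

We identify each colour with the set of pairs of that colour. Unions of colours are closed under intersection, converse and composition~$\comp$, and these operations are determined by the table. This gives the following principle.

\begin{lem}\label{lem:transfer}
An inclusion between expressions formed from colours using $\cup,\cap,{}^\conv,\comp$ holds in every colouring with table $T$ if it holds in one of them.
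\end{lem}

For example, the table determines whether a union of colours is an equivalence relation on a fibre, and whether it is a surjective function from one fibre to another. It also determines whether two such equivalence relations are \emph{orthogonal}, meaning that each class of one meets each class of the other in exactly one point.

\section{The partial group method}
\subsection{Signed relators}
A word $w$ \emph{survives} in a finite group presentation $\langle S\mid R\rangle$ if it has nontrivial image in some finite quotient of the presented group. We use the result that underlies the undecidability of embedding partial groups in finite groups.

\begin{thm}[Slobodskoi \cite{slob}; see also {\cite[\S2]{briwil}}]\label{thm:slob}
There is no algorithm that decides, given a finite presentation $\langle S\mid R\rangle$ and a word $w$, whether $w$ survives.
\end{thm}

Fix an instance, with all words in $R$ nonempty. Add letters $z$ and $s_h,t_h$ for $1\leq h\leq 12$, and put
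\[
r_0=z^8\prod_{h=1}^{12}(s_hws_h^{-1})(t_hw^{-1}t_h^{-1}).
\]
A \emph{solution of dimension $d$} assigns an element of $\GL_d(\F_3)$ to every letter, so that each word of $R$ has value $1$ and $r_0$ has value $-1$. Solutions always exist, and the survival of $w$ is reflected in their size.

\begin{lem}\label{lem:group}\leavevmode
\begin{enumerate}
\item A solution of dimension $8$ can be computed from the instance.
\item If $w$ survives, there is a solution of dimension $d\geq 6$ with $3^d\equiv 9\pmod{16}$.
\item Suppose the letters act as permutations of a finite set of size $n$, the words of $R$ act trivially, and $r_0$ acts as an involution with exactly one fixed point. If $w$ does not survive, then $n\equiv 1\pmod{16}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $z$ be multiplication by an element of order $16$ in $\F_{3^8}$, and let all other letters be $1$.

(2) Let $G$ be a finite quotient in which $w\neq 1$. Let $B$ be the regular $\F_3G$-module, with a trivial one-dimensional summand added if $|G|$ is even. Then $\dim B$ is odd and at least $3$. If $\omega$ is the action of $w$ on $B$, then $\omega-1$ has rank $k\geq |G|/2$, so $3k\geq\dim B$. Let $G$ act on $B\oplus B$ by the given action on the first summand and trivially on the second. The dimension $d$ of this space is at least $6$ and is $2$ modulo $4$, so $3^d\equiv 9\pmod{16}$.

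Let $C$ be the set of elements $(sws^{-1})(tw^{-1}t^{-1})$ with $s,t\in\GL(B\oplus B)$. It is closed under conjugation. Writing $U(M)=\left(\begin{smallmatrix}1&M\\0&1\end{smallmatrix}\right)$, we have
\[
w\,U(M)\,w^{-1}\,U(M)^{-1}=U((\omega-1)M).
\]
Conjugating by block diagonal matrices shows that $U(N)\in C$ whenever $N$ has rank at most $k$. The identity of $B$ is a sum of three such matrices. Hence $U=U(1)$ lies in $C^3$, and so does its conjugate $U'=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. In characteristic $3$ we have $(UU')^2=-1$, so $-1\in C^{12}$. Take $z=1$ and choose $s_h,t_h$ accordingly.

(3) Here $w$ acts trivially, so $z^8$ is an involution with one fixed point. Thus $z$ fixes this point, and all its other orbits have length $16$.
\end{proof}

\subsection{Triangles}
We next replace the relators by products of length two. Define a finite simplicial complex $K$ as follows. Start with a vertex $*$, and attach a cycle of three edges at $*$ for each letter. Every $r\in R\cup\{r_0\}$ now spells a closed path $*=v_0,v_1,\dots,v_N=*$. For each such $r$ take new vertices $u,u_0,\dots,u_{N-1}$, and add the triangles
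\[
\{v_h,v_{h+1},u_h\},\qquad\{v_{h+1},u_h,u_{h+1}\},\qquad\{u_h,u_{h+1},u\}\qquad(h\in\Z_N),
\]
with their faces. Call $\{u_{N-1},u_0,u\}$ the \emph{last} triangle of $r$. The last triangle of $r_0$ has sign $\varepsilon=-1$, and every other triangle of $K$ has sign $\varepsilon=1$.

A \emph{connection} assigns a set $A_i$ to each vertex $i$ and a bijection $g_{ij}\colon A_j\to A_i$ to each oriented edge, with $g_{ji}=g_{ij}^{-1}$. We compose functions from right to left and put $g_{ii}=1$. The \emph{holonomy} of a closed path $i_0,i_1,\dots,i_m$ is $g_{i_0i_1}\cdots g_{i_{m-1}i_m}$.

\begin{lem}\label{lem:disc}\leavevmode
\begin{enumerate}
\item If all triangles of $r$ other than the last have trivial holonomy, then the holonomy of the path spelt by $r$ is conjugate to a holonomy of the last triangle.
\item A solution of dimension $d$ gives a connection with all $g_{ij}\in\GL_d(\F_3)$ and
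\begin{equation}\label{eq:signed}
g_{ij}g_{jk}=\varepsilon g_{ik}\qquad\text{for every triangle $\{i,j,k\}$ of sign $\varepsilon$.}
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first two families of triangles give $g_{u_hu_{h+1}}=g_{u_hv_h}g_{v_hv_{h+1}}g_{v_{h+1}u_{h+1}}$. So the holonomy of $v_0,\dots,v_N$ is conjugate to that of $u_0,\dots,u_{N-1},u_0$. By the third family, the latter equals $g_{u_0u}g_{uu_{N-1}}g_{u_{N-1}u_0}$.

(2) Put the value of each letter on the first edge of its cycle, and $1$ on the other two. For each relator and $0\leq h<N$ set
\[
g_{u_hv_h}=1,\qquad g_{u_hv_{h+1}}=g_{u_hu_{h+1}}=g_{v_hv_{h+1}},\qquad g_{uu_h}=g_{v_0v_1}\cdots g_{v_{h-1}v_h}.
\]
All triangles except the last ones have trivial holonomy. By (1), the holonomy of a last triangle is its sign. Since $\pm1$ is central and self-inverse, the order of the vertices does not matter.
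\end{proof}

\subsection{Three sorts}
A homotopy replaces a group table by a table with three sorts. We shall need the corresponding notion for colourings.

\begin{defn}
A \emph{triad} for a table $T$ consists of disjoint nonempty sets $S_1,S_2,S_3$ and colours $c(u,v)=c(v,u)^\conv\in T$, defined for $u,v$ in different sets, such that $c(u,v)\in rs$ if and only if the third set contains an $(r,s)$-witness for $(u,v)$. A finite triad is \emph{regular} if, for $u\in S_1$ and $v\in S_2$, the number of these witnesses depends only on $r$, $s$ and $c(u,v)$.
\end{defn}

\begin{lem}\label{lem:triad}
If $T$ has a triad, then it has a colouring. If it has a finite regular triad, then it has a finite regular colouring.
\end{lem}

\begin{proof}
Call $u,v$ \emph{partners} if $c(u,v)\in T_0$. In that case $c(u,x)=c(v,x)$ for every $x$ in the third set. Every point has partners in both other sets, because $t\in T_0t$ for every $t$.

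For $u,u'\in S_1$ define $c(u,u')=c(u,v)$, where $v$ is any partner of $u'$. This is well defined: if $v\in S_2$ and $x\in S_3$ are partners of $u'$, then they are partners of each other, so $c(u,v)=c(u,x)$.

Now let $u,u',u''\in S_1$, let $v\in S_2$ be a partner of $u'$, and let $x\in S_3$ be a partner of $u''$. Then
\begin{equation}\label{eq:partners}
\begin{aligned}
c(u,v)&=c(u,u'),&\qquad c(u,x)&=c(u,u''),\\
c(x,v)&=c(u'',u'),&\qquad c(v,x)&=c(u',u'').
\end{aligned}
\end{equation}
So on $S_1$ the map $c$ satisfies the second and third conditions for a colouring, and $c(u,u)\in T_0$. It follows that $c(u,u')\in T_0$ defines an equivalence relation on $S_1$, and that $c$ passes to the quotient $Y$, where it satisfies all three conditions.

To see that $c$ is surjective, note that a point $y$ begins a pair of every colour $r$ with source $c(y,y)$, since $c(y,y)\in rr^\conv$. The axiom $eTf\neq\emptyset$ then shows that all of $T_0$ occurs, and hence that all of $T$ occurs.

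Suppose the triad is finite and regular. The partners in $S_1$ of a point $x\in S_3$ form one class $\bar x\in Y$. Given $y\in Y$ with $c(y,y)=e$, choose $u\in y$ and a partner $v\in S_2$ of $u$. The points $x$ with $\bar x=y$ are the $(e,e)$-witnesses for $(u,v)$, so their number $m_e>0$ depends only on $e$. By \eqref{eq:partners}, the number of $(r,s)$-witnesses for a pair in $Y$ is the corresponding number for the triad divided by $m_f$, where $f$ is the target of $r$. Thus $Y$ is regular.
\end{proof}

\section{Constructions}
We make three constructions. The first hides a solution inside a regular colouring. The second adds two fibres that test the size of the solution modulo $16$. The third converts a table into a primitive symmetric hypergroup.

\subsection{Hiding a solution}
Take a solution of dimension $d\geq 6$ and a connection satisfying \eqref{eq:signed}. Put $A=\F_3^d$ and $n=3^d$, and fix an ordering of the vertices of $K$. For a simplex $\kappa$ with least vertex $i$, and a tuple $a\in A^\kappa$, let
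\[
\dep_\kappa(a)=\Bigl\{\lambda\in\F_3^\kappa\Bigm|\sum_{j\in\kappa}\lambda_jg_{ij}a_j=0\Bigr\}.
\]
For $\kappa=\emptyset$ this is the zero space. Let $G_\kappa$ be the group of maps $(a_j)\mapsto(g_{ji}hg_{ij}a_j)$ of $A^\kappa$, where $h\in\GL(A)$. Two tuples lie in the same $G_\kappa$-orbit exactly when they have the same value of $\dep_\kappa$. Every subspace of $\F_3^\kappa$ occurs as a value, since $d\geq 3$.

If $\mu\subseteq\kappa$ has least vertex $i'$, then $g_{ij}=\pm g_{ii'}g_{i'j}$ for $j\in\mu$, by \eqref{eq:signed}. This has two consequences. The group $G_\kappa$ restricts onto $G_\mu$. Also $\dep_\kappa(a)$ determines $\dep_\mu(a|_\mu)$, by a rule that depends only on $K$ and its signs.

For each nonempty simplex $\sigma$ let $X_\sigma$ be a copy of $A^\sigma$, and let $X$ be the disjoint union of these sets. For $x\in X_\sigma$ and $y\in X_\tau$ define
\[
c(x,y)=\bigl(\sigma,\ \tau,\ \dep_{\sigma\cap\tau}(x|_{\sigma\cap\tau}-y|_{\sigma\cap\tau})\bigr).
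\]

\begin{lem}\label{lem:complex}
This is a regular colouring of $X$ with fibres $X_\sigma$. Its table does not depend on the solution or on its dimension $d\geq 6$.
\end{lem}

\begin{proof}
The conditions on the diagonal and on converses are clear. Let $x\in X_\sigma$, $y\in X_\tau$, $r=(\sigma,\rho,D_1)$ and $s=(\rho,\tau,D_2)$, and put $\mu=\sigma\cap\tau\cap\rho$. For $a\in A^\mu$ let $n_1(a)$ be the number of extensions of $a$ to $\sigma\cap\rho$ with dependence space $D_1$. Define $n_2$ similarly from $\rho\cap\tau$ and $D_2$. The sets $(\sigma\cap\rho)\setminus\mu$ and $(\rho\cap\tau)\setminus\mu$ are disjoint, so the number of $(r,s)$-witnesses for $(x,y)$ is
\[
n^{|\rho\setminus(\sigma\cup\tau)|}\sum_{a+b=x|_\mu-y|_\mu}n_1(a)\,n_2(b).
\]
Both $n_1$ and $n_2$ are invariant under the linear group $G_\mu$. The sum therefore depends only on $D=\dep_\mu(x|_\mu-y|_\mu)$, which is determined by $c(x,y)$.

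The sum is nonzero exactly when there are $a,b\in A^\mu$ whose dependence spaces are those induced by $D_1,D_2$, and with $\dep_\mu(a+b)=D$. After applying the maps $g_{ij}$, this asks for at most six vectors of $A$ with prescribed linear dependences and independences. The answer is the same for all $d\geq6$.
\end{proof}

\subsection{Testing the size}
Identify the set $X_*=A$ with the field $\F_n$, and let $P=\F_n^2$ be the affine plane, with first projection $\pi\colon P\to X_*$. Call the vertical direction and nine other directions \emph{special}, and number them. Call the remaining $n-9$ directions \emph{ordinary}. Partition the ordinary directions into sixteen \emph{blocks}, indexed by $\Z_{16}$, each of size at least $3$. Let $L$ be the set of lines with ordinary direction, and let $\beta(\ell)\in\Z_{16}$ be the index of the block containing the direction of $\ell$.

Extend $c$ to $Y=X\cup P\cup L$, using the following new colours and their converses.
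\begin{itemize}
\item On $P\times P$: equality, one colour for each special direction, and one colour for all ordinary directions together.
\item On $P\times L$: incident and non-incident.
\item On $L\times L$: equal, distinct and parallel, and for each $j\in\Z_{16}$ the non-parallel pairs $(\ell,\ell')$ with $\beta(\ell')-\beta(\ell)=j$.
\item On $X_\sigma\times P$ with $*\in\sigma$: the pairs $(x,p)$ with $x_*=\pi(p)$, and those with $x_*\neq\pi(p)$.
\item On $X_\sigma\times P$ with $*\notin\sigma$, and on each $X_\sigma\times L$: a single colour.
\end{itemize}

\begin{lem}\label{lem:plane}
This is a colouring of $Y$. Its table depends only on $(S,R,w)$, and not on the solution, its dimension $d\geq6$, or the blocks. If the blocks have equal size, the colouring is regular.
\end{lem}

\begin{proof}
We count the witnesses for a given pair. If a member of the pair imposes no condition on the witness, we may drop it. This leaves a count for a diagonal pair, or the size of a fibre.

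Suppose first that the witness is to lie in some $X_\rho$. Drop any given line. Replace any given point $p\in P$ by $\pi(p)\in X_*$. The colour of the new pair is determined by that of the old one, so Lemma~\ref{lem:complex} applies.

Suppose next that the witness is to lie in $P\cup L$. Drop any given $x\in X_\sigma$ with $*\notin\sigma$, and otherwise replace $x$ by the vertical line $\pi^{-1}(x_*)$. All the counts now follow, by subtraction where necessary, from these properties of the plane.
\begin{itemize}
\item A line has $n$ points, there are $n$ lines in each direction, and a point lies on one line in each direction.
\item Two lines have $n$, $0$ or $1$ common points, according as they are equal, distinct and parallel, or non-parallel.
\item A point off a line sees exactly one point of the line in each direction other than that of the line.
\item Two distinct points, joined in direction $\delta$, have $n-2$ further points on their line. For each ordered pair of distinct directions other than $\delta$, exactly one point is seen from them in those directions.
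\end{itemize}
The size of a block enters a count only when the witness lies in $L$, some given element lies in $L$, and the witness is parallel to no given line. Its block is then prescribed. If that block has size $m$, the count is $m-h$ times one of $1$, $n-1$, $n$. Here $h\leq2$ is the number of directions of given lines in the block, and both $h$ and the factor are determined by the colours. Such a count is positive, and is constant if the blocks have equal size.

Every other count depends only on the colours and on $n$. Inspection of the list shows that its vanishing does not depend on $n\geq 3^6$.
\end{proof}

We write $T(S,R,w)$ for this table. By Lemma~\ref{lem:group}(1), the table and a finite colouring with this table can be computed from $(S,R,w)$.

\subsection{Primitive symmetric hypergroups}
Now let $T$ be any table. Let $E=\{0,1,2,3\}$ be the Klein four-group, written additively, so that the sum of two distinct nonzero elements is the third.

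A \emph{type} has a \emph{support} $I\subseteq E$ and a \emph{label} $\ell_i\in\{1,2,3,\bot\}$ for each $i\in I$. Coordinates $i,j\in I$, possibly equal, are \emph{linked} if neither has label $\bot$ and $i+\ell_i=j+\ell_j$. The type also specifies a colour $c_{ij}\in T$ for each linked pair, subject to
\[
c_{ii}\in T_0,\qquad c_{ji}=c_{ij}^\conv,\qquad c_{ik}\in c_{ij}c_{jk}.
\]
Distinct linked coordinates have distinct labels, so at most three coordinates are linked together. Types can be restricted to subsets of their supports. The \emph{weight} of a type is $|I|$.

\begin{defn}\label{def:sharp}
Three types are \emph{compatible} if
\begin{enumerate}
\item no coordinate lies in exactly one of the three supports, and
\item there is a type, supported on the set $J$ of coordinates lying in exactly two of the supports, which agrees with each of the three types on the intersection of $J$ with its support.
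\end{enumerate}
The group $E$ acts on types by translating coordinates, carrying labels and colours along. Let $T^\sharp$ be the set of orbits. Its identity is the orbit of the empty type, its involution is trivial, and $\gamma\in\alpha\beta$ if the orbits $\alpha,\beta,\gamma$ have compatible representatives.
\end{defn}

The structure $T^\sharp$ can be computed from $T$. We do not claim that it is associative when $T$ has no colouring.

\begin{lem}\label{lem:up}
Suppose $T$ has a colouring of a set $Y$.
\begin{enumerate}
\item $T^\sharp$ is a primitive symmetric hypergroup, and it is realised by a countably infinite scheme.
\item If $Y$ is finite and $q\geq 9|Y|+2$ is a prime power, then a translation-invariant colouring of $\F_q^8$ with table $T^\sharp$ can be computed from $Y$.
\item If $Y$ is finite and regular, the colouring in \textup{(2)} is an association scheme.
\end{enumerate}
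\end{lem}

\begin{proof}
By the L\"owenheim--Skolem theorem we may assume that $Y$ is countable. The \emph{symbols} are $\bot$ and the pairs $(\ell,y)\in\{1,2,3\}\times Y$. A tuple of symbols indexed by $I\subseteq E$ has a type with support $I$, in which $c_{ij}=c(y_i,y_j)$. We shall use the following extension property.
\begin{quote}
$(\dagger)$ If the type of a tuple is a restriction of a type $\theta$, then the tuple extends to one of type $\theta$. If $Y$ is finite and regular, the number of extensions depends only on the two types.
\end{quote}
To prove this, add one coordinate at a time. The new coordinate is linked to at most two old ones. So we need a point of $Y$ in a given fibre, or with a given colour to one point, or with given colours to two points. These exist in any colouring, and their number is constant in a regular one.

Let $W=F^2$ for a field $F$, and assign a symbol to each one-dimensional subspace of $W$. For (1), take $F=\mathbb Q$ and use every symbol infinitely often. For (2) and (3), take $F=\F_q$, use each $(\ell,y)$ three times, and use $\bot$ for the remaining subspaces, of which there are at least three. A nonzero vector receives the symbol of its span. A vector $x\in V=W^E$ then has a tuple of symbols, indexed by its nonzero coordinates, and hence a type. By $(\dagger)$ every type occurs.

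A nonzero vector of $W$ is a sum of two nonzero vectors with any prescribed symbols. Indeed, we can choose two distinct subspaces with those symbols, neither containing the vector.

We claim that a vector $x$ of type $\tau$ is a sum of vectors of types $\tau',\tau''$ exactly when $\tau,\tau',\tau''$ are compatible. Given such a sum, condition (1) of Definition~\ref{def:sharp} is clear. At each coordinate of $J$ the two nonzero entries have the same symbol, and these symbols give the type required in condition (2).

Conversely, let $\theta$ be a type on $J$ as in condition (2). By $(\dagger)$, extend the symbols of $x$ at coordinates in $J$ to a tuple of type $\theta$. Then extend the appropriate restrictions of this tuple to tuples of types $\tau'$ and $\tau''$. Vectors with these symbols and with sum $x$ can be chosen one coordinate at a time, using the decomposition of nonzero vectors above at coordinates in all three supports. This proves the claim.

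Colour $(x,y)\in V\times V$ by the $E$-orbit of the type of $y-x$. By the claim, this is a colouring with table $T^\sharp$, which is therefore a symmetric hypergroup.

A nontrivial subhypergroup gives a nonzero subgroup $V_0\leq V$ that is a union of colour classes. Take $x\in V_0$ with $x_i\neq0$. Multiplying $x_i$ by a scalar other than $0$ and $1$ preserves the type, so by subtraction $V_0$ contains a nonzero vector supported at $i$. It then contains all vectors supported at $i$ with that symbol, and these generate the $i$th copy of $W$. By $E$-invariance, $V_0=V$. Thus $T^\sharp$ is primitive, and (2) is proved.

For regularity it suffices to show that the number of ways to write $x$ as a sum of vectors of given types $\tau',\tau''$ depends only on the type $\tau$ of $x$. Indeed, $E$ acts on $V$ by automorphisms, so we can then sum over orbits. We may assume that the three types are compatible.

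When $F=\mathbb Q$, the number is $1$ if the supports of $\tau',\tau''$ are disjoint, and $\aleph_0$ otherwise. This proves (1).

For (3), let $s$ be the tuple of symbols of $x$. The number is $\sum_{a,b}\prod_iN_i$, where $a,b$ range over the tuples of types $\tau',\tau''$, and $N_i$ counts the decompositions of $x_i$ with the prescribed symbols. Let $m'_i,m''_i$ be the numbers of subspaces with symbols $a_i,b_i$. These depend only on the labels. Writing square brackets for indicators, $N_i$ is as follows:
\begin{itemize}
\item $1$ if $i$ is in none of the supports;
\item $[a_i=s_i]$, $[b_i=s_i]$ or $m_i'(q-1)[a_i=b_i]$ if $i\in J$;
\item if $i$ is in all three supports,
\begin{multline*}
(m'_i-[a_i=s_i])(m''_i-[b_i=s_i])-[a_i=b_i](m'_i-[a_i=s_i])\\
+(q-2)[a_i=b_i=s_i].
\end{multline*}
\end{itemize}
Expand the product. We obtain a linear combination, with coefficients determined by the types, of the numbers of pairs $(a,b)$ satisfying
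\[
a=s\text{ on }I_1,\qquad b=s\text{ on }I_2,\qquad a=b\text{ on }I_3,\qquad a=b=s\text{ on }I_4,
\]
for various pairwise disjoint sets $I_1,\dots,I_4$.

To count these pairs, first extend $s|_{I_1\cup I_2\cup I_4}$ to a tuple $e$ on $I_1\cup\dots\cup I_4$, and sort the choices by the type of $e$. Then extend $e|_{I_1\cup I_3\cup I_4}$ to $a$, and independently extend $e|_{I_2\cup I_3\cup I_4}$ to $b$. By $(\dagger)$, the number of choices at each stage depends only on the types involved. So the total depends only on $\tau,\tau',\tau''$.
\end{proof}

\section{Proofs of the main theorems}
It remains to reverse the constructions. We first recover a group from an arbitrary finite regular colouring.

\begin{lem}\label{lem:table}
The table $T(S,R,w)$ has a finite regular colouring if and only if $w$ survives.
\end{lem}

\begin{proof}
If $w$ survives, take the solution of Lemma~\ref{lem:group}(2). Then $n-9$ is a multiple of $16$ and is at least $720$. So the blocks can be given equal size, and Lemma~\ref{lem:plane} applies.

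Conversely, take a finite regular colouring with this table. Denote its fibres again by $X_\sigma$, $P$ and $L$, and put $n=|X_*|$. There is a non-diagonal colour on $X_*$, so $n>1$. We use Lemma~\ref{lem:transfer} throughout to import identities from the colouring of Lemma~\ref{lem:plane}.

\emph{Bijections.} For nonempty $\kappa\subseteq\sigma$, the colour $(\sigma,\kappa,\F_3^\kappa)$ is a surjection $\pi_{\sigma,\kappa}\colon X_\sigma\to X_\kappa$, and these maps compose as restrictions do. If $\sigma$ is the disjoint union of nonempty $\kappa$ and $\kappa'$, the kernels of $\pi_{\sigma,\kappa}$ and $\pi_{\sigma,\kappa'}$ are orthogonal. We may therefore identify $X_\sigma$ with $\prod_{i\in\sigma}X_i$. Choose a base point $0_i\in X_i$ for each vertex $i$.

For an edge $\{i,j\}$ and a sign $\alpha$, consider the union of colours on $X_{\{i,j\}}$ that was defined in the original colouring by
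\[
x_i-y_i=\alpha g_{ij}(x_j-y_j).
\]
Call it $Q^\alpha_{ij}$, and note that $Q^\alpha_{ij}=Q^\alpha_{ji}$. The relations $Q^+_{ij}$, $Q^-_{ij}$ and the two coordinate kernels are pairwise orthogonal equivalence relations. Hence the $Q^\alpha_{ij}$-class of $(0_i,0_j)$ is the graph of a bijection $f^\alpha_{ij}\colon X_j\to X_i$, with inverse $f^\alpha_{ji}$. Moreover $f^+_{ij}$ and $f^-_{ij}$ agree only at $0_j$.

Let $\{i,j,k\}$ be a triangle of sign $\varepsilon$. After pulling back to $X_{\{i,j,k\}}$, equation \eqref{eq:signed} gives $Q^\alpha_{ij}\cap Q^{\alpha'}_{jk}\subseteq Q^{\varepsilon\alpha\alpha'}_{ik}$. Applying this to the points $(0_i,0_j,0_k)$ and $(f^\alpha_{ij}f^{\alpha'}_{jk}x,\,f^{\alpha'}_{jk}x,\,x)$ yields
\begin{equation}\label{eq:partial}
f^\alpha_{ij}f^{\alpha'}_{jk}=f^{\varepsilon\alpha\alpha'}_{ik}.
\end{equation}

\emph{The group.} By \eqref{eq:partial}, the connection $f^+$ has trivial holonomy around positive triangles. Around the negative triangle its holonomy is $\nu=f^-_{ik}(f^+_{ik})^{-1}$, whose only fixed point is $0_i$. Using \eqref{eq:partial} with $\alpha'=+$ and with $\alpha'=-$ gives
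\[
\nu=f^+_{ij}(f^-_{ij})^{-1}\qquad\text{and}\qquad\nu=f^-_{ij}(f^+_{ij})^{-1},
\]
so $\nu^2=1$. Let each letter act on $X_*$ by the $f^+$-holonomy of its cycle. By Lemma~\ref{lem:disc}(1), the words of $R$ act trivially and $r_0$ acts as an involution with exactly one fixed point. By Lemma~\ref{lem:group}(3), it now suffices to show that $n\equiv9\pmod{16}$.

\emph{Counting.} The special directions give ten pairwise orthogonal equivalence relations on $P$. One of them is the kernel of a surjection $\pi\colon P\to X_*$. So each has $n$ classes of size $n$, and $|P|=n^2$.

The table also gives the following facts. Each line of $L$ is incident with exactly one point in each fibre of $\pi$. Being equal or parallel is an equivalence relation on $L$, and each point lies on exactly one line of each parallel class. Non-parallel lines have a common point. Two distinct points lie on a common line of $L$ exactly when their colour is the ordinary one.

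Thus each line has $n$ points and each parallel class has $n$ lines. A line meets all $n$ lines of any other class, so it meets each exactly once. The lines through a point therefore partition its ordinary neighbours into sets of size $n-1$, and the number of parallel classes is
\[
\frac{n^2-1-10(n-1)}{n-1}=n-9.
\]

For $j\in\Z_{16}$ let $B_j$ be the union of colours on $L$ originally defined by $\beta(\ell')-\beta(\ell)=j$. Then $B_j\comp B_k=B_{j+k}$ and $B_j^\conv=B_{-j}$. So $B_0$ is an equivalence relation with exactly sixteen classes, each a union of parallel classes. Since the colouring is regular and $L$ is a fibre, these sixteen classes have equal size. Hence $16$ divides $n-9$.
\end{proof}

Next we recover $T$ from $T^\sharp$. An arbitrary colouring with table $T^\sharp$ need not have coordinates, but we can find a triad among the neighbours of one point.

\begin{lem}\label{lem:down}
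If $T^\sharp$ is a hypergroup with a colouring, then $T$ has a colouring. If $T^\sharp$ is realised by a finite scheme, then $T$ has a finite regular colouring.
\end{lem}

\begin{proof}
Throughout, $\{\ell,m,k\}=\{1,2,3\}$. The weight and the multiset of labels are invariants of an $E$-orbit of types. For a support $\{i,j\}$ of size two, so is the \emph{gap} $i+j$. For $r\in T$, let $[\ell,m;r]$ be the orbit of types that consist of two linked coordinates, labelled $\ell$ and $m$, with colour $r$ from the first to the second. This orbit has gap $\ell+m$, determines $r$, and equals $[m,\ell;r^\conv]$. We claim that
\begin{equation}\label{eq:pairs}
\{\gamma\in[\ell,k;r]\,[k,m;s]\mid\gamma\text{ has weight at most }2\}=\{[\ell,m;t]\mid t\in rs\}.
\end{equation}
Take compatible representatives of the two factors and $\gamma$. The first two supports are cosets of different subgroups of order $2$, so they meet in exactly one coordinate. The support of $\gamma$ contains their symmetric difference, and so equals it. Thus $J$ consists of all three coordinates, and the common coordinate must have label $k$. In the type on $J$ all three coordinates are linked, which gives $\gamma=[\ell,m;t]$ with $t\in rs$. Conversely, any $t\in rs$ gives such a type on three linked coordinates, and its three restrictions of weight two are compatible. This proves \eqref{eq:pairs}.

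Take a colouring with table $T^\sharp$, and fix a point $o$. Let $N_\ell$ be the set of points $u$ for which the colour of $(o,u)$ has weight one and label $\ell$. Any two points of $N_1\cup N_2\cup N_3$ are joined by a colour of weight at most two. Call $(u,v)$ an \emph{$\ell m$-pair} if its colour is $[\ell,m;r]$ for some $r$. We need two facts.
\begin{enumerate}
\item[(a)] If $u\in N_\ell$, $v\in N_m$, $(u,x)$ is an $\ell k$-pair and $(x,v)$ is a $km$-pair, then $(u,v)$ is an $\ell m$-pair.
\item[(b)] Under the same hypotheses, $x\in N_k$.
\end{enumerate}
Fact (a) follows from \eqref{eq:pairs}. For (b), let $\gamma$ be the colour of $(o,x)$. Applying Definition~\ref{def:sharp} to the triangle $o,u,x$ leaves three possibilities:
\begin{itemize}
\item $\gamma$ has weight three and labels $\ell,\ell,k$;
\item $\gamma$ has weight two and gap $\ell+k$;
\item $\gamma$ has weight one and label $k$.
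\end{itemize}
The triangle $o,v,x$ gives the same list with $m$ in place of $\ell$. Only the last possibility is common to both lists, which proves (b).

A type of weight two is compatible with its two restrictions of weight one. So there is a $12$-pair $(u_1,u_2)\in N_1\times N_2$. By \eqref{eq:pairs} and (b), there is $u_3\in N_3$ such that every $(u_\ell,u_m)$ is an $\ell m$-pair. Define
\[
S_k=\{x\in N_k\mid (u_\ell,x)\text{ is an $\ell k$-pair}\}.
\]
By (a), the two choices of $\ell\neq k$ give the same set, and $u_k\in S_k$. Applying (a) with $x=u_k$ shows that every $(u,v)\in S_\ell\times S_m$ is an $\ell m$-pair. Put $c(u,v)=t$ when its colour is $[\ell,m;t]$.

Let $x$ be any $([\ell,k;r],[k,m;s])$-witness for such a pair $(u,v)$. By (b), $x\in N_k$. By (a), applied to the path $u_m,u,x$, we get $x\in S_k$. So all these witnesses lie in the third set. Equation \eqref{eq:pairs} now shows that $S_1,S_2,S_3$ form a triad for $T$.

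If we began with a finite scheme, the witness counts of this triad are intersection numbers of the scheme, so the triad is regular. Lemma~\ref{lem:triad} completes the proof.
\end{proof}

We restate the main theorems as we prove them.

\thmfinite*

\begin{proof}
Given $(S,R,w)$, compute $T=T(S,R,w)$ together with a finite colouring, and let $H=T^\sharp$. By Lemma~\ref{lem:up}(1) and (2), $H$ is a primitive symmetric hypergroup, it is realised by a countably infinite scheme, and we can compute a finite colouring with table $H$.

If $w$ survives, then $T$ has a finite regular colouring by Lemma~\ref{lem:table}, so $H$ is realised by a finite scheme by Lemma~\ref{lem:up}(3). If $H$ is realised by a finite scheme, then $T$ has a finite regular colouring by Lemma~\ref{lem:down}, so $w$ survives by Lemma~\ref{lem:table}. The result follows from Theorem~\ref{thm:slob}.
\end{proof}

\thmclass*

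\begin{proof}
Use the same hypergroup $H$. If $w$ survives, Lemma~\ref{lem:up}(3) realises $H$ by a primitive symmetric translation scheme on $\F_q^8$ for every sufficiently large prime power $q$, and one of these schemes lies in $\mathcal K$. If $w$ does not survive, no finite scheme realises $H$.
\end{proof}

\thminfinite*

\begin{proof}
By~\cite{hirhod}, it is undecidable whether a finite relation algebra is representable. Such an algebra decomposes effectively as a product of simple ones, and is representable exactly when all the factors are. A finite simple relation algebra is representable exactly when its table has a colouring. So it is undecidable whether a table $T$ has a colouring.

Given $T$, compute $T^\sharp$ and check whether it is a primitive symmetric hypergroup. If it is not, then $T$ has no colouring, by Lemma~\ref{lem:up}(1). If it is, then by Lemmas~\ref{lem:up}(1) and~\ref{lem:down} it is realised by a scheme exactly when $T$ has a colouring.
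\end{proof}

Our construction gives no reason for the relations of the realising schemes to be orbitals of a permutation group. Theorem~\ref{thm:class} therefore leaves the following question unanswered.

\begin{problem}
Is it decidable whether a finite hypergroup is the hypergroup of double cosets of a subgroup of a finite group?
\end{problem}

\end{document}
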